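# Magic Beyond Forests: Exact Cusps and Their Potts Origin

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a forest, commuting Ising evolution produces magic bond by bond, and the magic density is analytic in time. We prove that cycles can destroy this analyticity. First, if each edge of an arbitrary graph is replaced by a frustrated square of Ising bonds, the second stabilizer Rényi entropy is, at all times, an explicit term plus the free energy of the eight-state Potts model on that graph. On the square lattice this gives a first-order magic transition at the exact time $\sin^2 4\theta_c=2/[1+(9/8)^{1/4}]$. The Pauli distribution that defines the entropy acquires long-range order there, although the state is prepared by a planar circuit of depth eight. The quantum Fisher information, the return amplitude and all local observables remain smooth. Second, for every integer Rényi index $\alpha\ge2$ we prove a first-order transition on a periodic two-dimensional graph with equal couplings. Third, we show that estimating the magic per qubit of constant-depth Ising states to constant accuracy is NP-hard.

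---

*Introduction.—* Magic is the resource that completes Clifford circuits to universal quantum computation [1], and stabilizer Rényi entropies (SREs) measure it through moments of Pauli expectation values [2]. Few many-body evolutions allow these moments to be evaluated exactly. Jha and Gadge [3] did so for commuting Ising dynamics on forests, where each edge contributes the magic of one rotated qubit. They also identified the initial curvature of the second SRE with the quantum Fisher information (QFI). They left open both the extension to cycles and the occurrence of nonanalytic behavior.

The closest later work is by Gadge and Jha [4]. It writes the second SRE of any commuting Ising evolution as a complex-weighted sum over sixteen labels per qubit. It evaluates this sum for graphs whose cycles share no bond, for next-nearest-neighbor chains and for ladders. Singular magic is known in other settings. Tarabunga and Castelnovo mapped the SRE of Rokhsar–Kivelson states to replicated classical models and found cusps by Monte Carlo sampling [5]. Series expansions locate ground-state singularities in two dimensions [6], and transitions also occur in monitored and random circuits [7,8]. To our knowledge, a finite-time singularity of the magic density had not been proved for unitary, finite-range evolution of a product state.

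Here we prove that such singularities occur. First, we obtain a normal form that permits an arbitrary network of overlapping cycles. It reduces the complex sum to a ferromagnetic Potts model and yields an exactly located transition on a planar lattice. Second, we show that transitions also occur in the equal-coupling model of Ref. [3], for every integer Rényi index $\alpha\geq2$. Third, we show that no efficient analogue of the forest formula exists for general graphs unless P = NP. Full proofs are in the Supplemental Material (SM).

*Magic, links, and Pauli order.—* Let $G$ be a graph on $L$ qubits with edge signs $\eta_{xy}=\pm1$, and put

$$
|\psi_G(\theta)\rangle=e^{-i\theta H}|+\rangle^{\otimes L},\qquad H=\sum_{(xy)\in G}\eta_{xy}Z_xZ_y .\tag{1}
$$

The angle $\theta$ is time in units of the inverse coupling. For integer $\alpha\ge2$ the SRE is

$$
M_\alpha=\frac{\log_2Q_\alpha}{1-\alpha},\qquad Q_\alpha=2^{-L}\sum_P\langle P\rangle^{2\alpha},\tag{2}
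$$

where $P$ runs over the $4^L$ Pauli strings. The magic density is $\mu_\alpha=\lim M_\alpha/L$. On a forest, every edge contributes [3]

$$
m_\alpha(\theta)=\frac{\log_2[1+\cos^{2\alpha}2\theta+\sin^{2\alpha}2\theta]-1}{1-\alpha}.\tag{3}
$$

We build $G$ from a finite loopless *backbone* graph $B=(V,E)$, with one qubit on each vertex. A *link* along $(xy)\in E$ is an additional qubit $w$ with coupling $Z_w(Z_x+\eta Z_y)$. It is *straight* if $\eta=+1$ and *twisted* if $\eta=-1$. Backbone qubits interact only through links. We use two constructions:

- In $B^\diamond$, each edge is replaced by one straight and one twisted link. These form a frustrated square.
- In $B^{(k)}$, each edge is replaced by $k$ straight links, so all couplings are equal.

The terms of $Q_2$ define a probability distribution $\pi_2(P)\propto\langle P\rangle^4$. Let $\tau_x(P)=+1$ if the letter of $P$ at $x$ is $I$ or $Z$, and $-1$ otherwise. We measure *Pauli order* by

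$$
C(x,y)=\sum_P\pi_2(P)\,\tau_x(P)\tau_y(P).\tag{4}
$$

*The Potts theorem.—* The eight-state Potts partition function on $B$ is

$$
Z_B(v)=\sum_{\sigma\in\{1,\dots,8\}^V}\ \prod_{(xy)\in E}\bigl(1+v\,\delta_{\sigma_x\sigma_y}\bigr).\tag{5}
$$

**Theorem 1 (Potts normal form).** *Let $r=\sin^24\theta$ and $v=3r^2/(2-r)^2$. For every backbone $B$ and every $\theta$, the state on $B^\diamond$ has*

$$
M_2=3|V|-2|E|\log_2\Bigl(1-\frac r2\Bigr)-\log_2Z_B(v).\tag{6}
$$

*For $x,y\in V$, moreover, $C(x,y)=\frac87\bigl[\Pr(\sigma_x=\sigma_y)-\frac18\bigr]$, with the probability taken in the Potts model.*

The sixteen replica labels of a qubit split into eight colors and a sign. Summing over a link qubit, as in the decoration transformation of classical spin models [9], gives a positive weight. A straight and a twisted link depend on the relative sign in opposite ways, so the sign cancels from their product. The remaining weight asks only whether the two colors agree.

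If $B$ is a forest, Eq. (6) becomes $M_2=-|E|\log_2(1-r+\frac{11}{32}r^2)$, which agrees with the chain of frustrated squares in Ref. [4]. Theorem 1 places no restriction on the cycles of $B$.

*A planar realization: the exact transition.—* As $\theta$ runs from $0$ to $\pi/8$, the coupling $v$ increases from $0$ to $3$. The square-lattice Potts model orders at $v_c=\sqrt8<3$, so the evolution crosses its transition.

Take $B=\{-n,\dots,n\}^2$ and let $n\to\infty$. The graph $B^\diamond$ is planar and bipartite, with five qubits per unit cell and maximum degree eight. Eight layers of two-qubit gates therefore prepare the state. Write $f(v)=\lim|V|^{-1}\ln Z_B(v)$.

**Theorem 2 (Exact magic transition).** *On this lattice,*

$$
\mu_2(\theta)=\frac15\Bigl[3-4\log_2\Bigl(1-\frac r2\Bigr)-\frac{f(v)}{\ln2}\Bigr].\tag{7}
$$

*Define $\theta_c\in(0,\pi/8)$ by*

$$
\sin^24\theta_c=\frac{2}{1+(9/8)^{1/4}},\qquad \theta_c\simeq0.3623 .\tag{8}
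$$

*(i) On the period $[0,\pi/4]$, $\mu_2$ is continuously differentiable except at $\theta_c$ and $\pi/4-\theta_c$. At each of these times its derivative jumps downward.*

*(ii) The infinite-volume correlation $C(x,y)$ decays exponentially with distance for $0\le\theta\le\theta_c$. For $\theta_c<\theta\le\pi/8$ it exceeds a positive constant independent of $x$, $y$ and $\theta$.*

*(iii) The density $\mu_2$ is strictly decreasing on $[\theta_c,\pi/8]$.*

The proof combines Theorem 1 with the theory of the planar random-cluster model [10], including the proof that its transition is discontinuous [11]. Part (iii) reverses the behavior on forests. There, $\theta=\pi/8$ maximizes the magic, whereas here it is a strict local minimum.

Baxter's formulas for the critical free energy and latent heat [12] give closed forms at the transition (SM Sec. III C). They yield $\mu_2(\theta_c)\simeq0.593$, and a slope that changes from about $+0.18$ to about $-0.22$. The cusp is then the global maximum of the magic. Theorem 2 does not use these formulas.

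*Fisher information and the return amplitude.—* The bounds $1\le8^{-|V|}Z_B\le(1+v)^{|E|}$ turn Eq. (6) into

$$
M_2=\frac{16|E|}{\ln2}\,\theta^2+O(|E|\theta^4),\tag{9}
$$

with a constant independent of $B$. Since the QFI is $4\operatorname{Var}H=16|E|$, this is the tangent law of Ref. [3], now with a remainder that is uniform per edge.

The QFI is conserved, so it cannot signal the transition. Higher energy cumulants cannot either. For $z_x,z_y=\pm1$ one has $\cos[\theta(z_x+z_y)]\cos[\theta(z_x-z_y)]=\cos2\theta$, and therefore

$$
\langle+|^{\otimes L}e^{-i\theta H}|+\rangle^{\otimes L}=(\cos2\theta)^{|E|}\tag{10}
$$

for every backbone. The square lattice thus has the same energy distribution as a tree with equally many edges, whose magic is analytic. In particular, the cusp is not a dynamical transition of the return amplitude [13].

Local observables are also smooth. The evolution spreads an operator only to the neighbors of its support. Every local expectation value is therefore a trigonometric polynomial in $\theta$, and connected correlations vanish beyond graph distance two. Entanglement obeys the area bound of Ref. [3] throughout.

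*Uniform couplings and all integer orders.—* The mixed signs make the model solvable, but a transition does not require them. Let $B_N$ have $N$ vertices in each cell of the torus $(\mathbb Z/n\mathbb Z)^2$, with $n\ge4$ even. Join every pair of vertices in adjacent cells. Then $B_N^{(1)}$ is a periodic two-dimensional graph of bounded degree and range, with all couplings equal. Fix $N$ and let $n\to\infty$.

**Theorem 3 (Transition with equal couplings).** *For every integer $\alpha\ge2$ there is an $N_0$ such that the following holds for all $N\ge N_0$. The density $\mu_\alpha(\theta)$ on $B_N^{(1)}$ exists, and its derivative jumps downward at some $\theta>0$ with*

$$
\frac1{32\alpha N}\le\theta^2\le\frac3{16N}.\tag{11}
$$

To leading order, the replica labels behave as ferromagnetically coupled unit vectors in $4\alpha$ dimensions. In mean-field theory an ordered state overtakes the disordered one while the latter is still locally stable. Chessboard estimates transfer this discontinuity to each fixed, sufficiently large $N$. The method is that of Kotecký and Shlosman [14], and the comparison with mean-field theory is in the spirit of Biskup and Chayes [15].

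*Frustration and hardness.—* Let $\operatorname{fr}(B)$ be the least number of edges left uncut by a bipartition of $V$. With many parallel links, the magic counts these edges.

**Theorem 4 (Magic counts frustration).** *For every $B$, $k$, $\theta$ and integer $\alpha\ge2$, the state on $B^{(k)}$ satisfies*

$$
0\le M_\alpha-k\operatorname{fr}(B)\,m_\alpha(2\theta)\le\frac{2\alpha}{\alpha-1}|V|.\tag{12}
$$

*Consequently, for each fixed $\alpha$ and $\theta\notin\frac\pi8\mathbb Z$ there are constants $\varepsilon>0$ and $D$ such that estimating $M_\alpha/L$ within $\varepsilon$ is NP-hard on equal-coupling graphs of maximum degree $D$.*

Esposito and Styliaris proved that estimating $M_\alpha$ to constant additive error is $\mathrm{C_=P}$-hard for general two-dimensional tensor networks [16]. Theorem 4 gives the weaker conclusion of NP-hardness and does not impose planarity. On the other hand, it tolerates an extensive error, and its states have constant-depth circuits and efficiently computable local observables.

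*Conclusion and outlook.—* Cycles change the dynamics of magic qualitatively. The Potts normal form holds on every backbone and gives an exactly located first-order transition on a planar lattice. Equal couplings suffice for a transition at every integer order $\alpha\ge2$, and on general graphs even the magic density is hard to estimate.

Several questions remain. The Potts mapping is specific to $\alpha=2$, and we have no closed form for $f(v)$ away from the transition. The graphs in Theorem 3 are not planar, and we have not optimized $N_0$. We do not know whether the undecorated square or cubic lattice has a transition, or whether the cusp survives a weak transverse field.

---

## Supplemental Material

### I. Replica representation

#### A. Labels

For a qubit, define the label set

$$
\Omega=\Bigl\{\omega=(a,z):\ a\in\{0,1\},\ z\in\{\pm1\}^{2\alpha},\ \textstyle\prod_jz^j=1\Bigr\},\qquad|\Omega|=4^\alpha .
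$$

Let $\mathbb E$ denote the average over independent uniform labels. Put $\epsilon_j=1$ for $j\le\alpha$ and $\epsilon_j=-1$ for $j>\alpha$. Up to phases, the Pauli strings are $X^aZ^b$ with $a,b\in\{0,1\}^L$, and $\tau_x=(-1)^{a_x}$.

The following identity is a standard replica computation. Its $\alpha=2$ form appears in Ref. [4]; see also Ref. [5].

**Lemma S1.** *For any function $g$ of $a\in\{0,1\}^L$,*

$$
2^{-L}\sum_{a,b}g(a)\,|\langle X^aZ^b\rangle|^{2\alpha}
=\mathbb E\Bigl[g(a)\prod_{\substack{(xy)\in G\\ a_x\ne a_y}}e^{-2i\theta\eta_{xy}\sum_j\epsilon_jz_x^jz_y^j}\Bigr].\tag{S1}
$$

*Proof.* Flipping the spins with $a_x=1$ reverses exactly the bonds with $a_x\ne a_y$. Hence

$$
\langle X^aZ^b\rangle=2^{-L}\sum_{z\in\{\pm1\}^L}\ \prod_xz_x^{b_x}\prod_{\substack{(xy)\in G\\a_x\ne a_y}}e^{-2i\theta\eta_{xy}z_xz_y}.
$$

Multiply $\alpha$ copies of this sum by $\alpha$ conjugate copies. The sum over $b$ gives $2^L$ if $\prod_jz_x^j=1$ at every $x$, and zero otherwise. The remaining prefactor is $2^{-2\alpha L}=|\Omega|^{-L}$. ∎

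#### B. Summing over a link

Write $c=\cos4\theta$ and $s=\sin4\theta$, with the convention $c^0=1$.

**Lemma S2.** *Averaging the label of a link qubit in Eq. (S1) gives the weight*

$$
T_\eta(\omega_x,\omega_y)=
\begin{cases}
\cos^{2\alpha}2\theta+\sin^{2\alpha}2\theta,&a_x\ne a_y,\\[3pt]
\frac12\bigl[1+c^{\nu}+\delta_{\nu,2\alpha}\,s^{2\alpha}\bigr],&a_x=a_y,
\end{cases}\tag{S2}
$$

*where $\nu=\#\{j:z_x^j=\eta z_y^j\}$. The integer $\nu$ is even, so $T_\eta>0$.*

*Proof.* The parity constraint has indicator $\frac12(1+\prod_jz^j)$. For real $\varphi_j$ this gives

$$
\mathbb E_z\,e^{-i\sum_j\varphi_jz^j}=\prod_j\cos\varphi_j+(-1)^\alpha\prod_j\sin\varphi_j .\tag{S3}
$$

Suppose $a_x\ne a_y$. Then $a_w$ differs from exactly one of them, so either $\varphi_j=2\theta\epsilon_jz_x^j$ for all $j$, or $\varphi_j=2\theta\eta\epsilon_jz_y^j$ for all $j$. Since $\prod_j\epsilon_j=(-1)^\alpha$, both cases give the first line of Eq. (S2).

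Suppose $a_x=a_y$. With probability $\frac12$, $a_w$ agrees with them and the weight is one. Otherwise $\varphi_j=2\theta\epsilon_j(z_x^j+\eta z_y^j)$. This equals $4\theta\epsilon_jz_x^j$ for $\nu$ indices and vanishes for the rest. Equation (S3) then equals $c^\nu+\delta_{\nu,2\alpha}s^{2\alpha}$.

Finally, $z_x$ and $\eta z_y$ both have even parity and even length, so $\nu$ is even. ∎

Link qubits are not adjacent to one another, so they can be averaged independently. For both constructions,

$$
Q_\alpha=\mathbb E\prod_{\text{links}}T_\eta(\omega_x,\omega_y),\tag{S4}
$$

where the average now involves only backbone labels.

### II. Potts normal form

*Proof of Theorem 1.* Set $\alpha=2$. The *color* of a label $(a,z)$ is $\sigma=(a,\{z,-z\})$. There are eight colors, each containing two labels, and four colors have $a=0$.

**Step 1: different colors.** If $a_x\ne a_y$, then $T_\eta=\cos^42\theta+\sin^42\theta=1-r/2$. If $a_x=a_y$ and $z_x\ne\pm z_y$, then $\nu=2$ for both signs $\eta$, and $T_\eta=\frac12(1+c^2)=1-r/2$. In either case $T_+T_-=(1-r/2)^2$.

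**Step 2: equal colors.** One link has $\nu=0$ and weight one. The other has $\nu=4$ and weight $\frac12[1+(1-r)^2+r^2]=1-r+r^2$. So $T_+T_-=1-r+r^2$, whether $z_x=z_y$ or $z_x=-z_y$.

**Step 3: the partition function.** Since $1-r+r^2=(1-r/2)^2+\frac34r^2$,

$$
T_+T_-=\Bigl(1-\frac r2\Bigr)^2\bigl(1+v\,\delta_{\sigma_x\sigma_y}\bigr),\qquad v=\frac{3r^2}{(2-r)^2}.\tag{S5}
$$

The colors are uniform under $\mathbb E$. Equation (S4) therefore gives $Q_2=(1-r/2)^{2|E|}\,8^{-|V|}Z_B(v)$, which is Eq. (6).

**Step 4: Pauli order.** Take $g=(-1)^{a_x+a_y}$ in Lemma S1. It follows that $C(x,y)$ is the Potts expectation of $(-1)^{a_x+a_y}$.

Expanding the product in Eq. (5) gives $Z_B=\sum_{F\subseteq E}v^{|F|}8^{\kappa(F)}$, where $\kappa(F)$ counts the connected components of $(V,F)$. These weights define the random-cluster measure $\phi_{B,v}$. Given $F$, its components receive independent uniform colors. Half of the colors have $a=0$, so

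$$
C(x,y)=\phi_{B,v}(x\leftrightarrow y).\tag{S6}
$$

The same coupling gives $\Pr(\sigma_x=\sigma_y)=\frac18+\frac78\phi_{B,v}(x\leftrightarrow y)$. ∎

### III. The square-lattice transition

#### A. Results on the random-cluster model

Let $\phi^0_v$ and $\phi^1_v$ be the free and wired random-cluster measures on $\mathbb Z^2$ with cluster weight eight. Let $h^0(v)\le h^1(v)$ be the probabilities that a given edge is open. We use the following published results.

**(R1)** [10, Chs. 4 and 5] The limit $f$ exists and is convex in $\ln v$. Its left and right derivatives in $\ln v$ are $2h^0$ and $2h^1$, and $h^0=h^1$ if and only if $\phi_v^0=\phi_v^1$. Both measures are translation invariant, positively associated and stochastically increasing in $v$. Both have at most one infinite cluster. Connection probabilities in growing free boxes converge to those of $\phi^0_v$.

**(R2)** [10, Ch. 6] For $v\ne v_c=\sqrt8$, the two measures coincide. At $v_c$, duality gives $h^0+h^1=1$.

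**(R3)** [11, Theorem 1.2] At $v_c$ the two measures differ. The wired measure has an infinite cluster almost surely. Under the free measure, connection probabilities decay exponentially.

#### B. Proof of Theorem 2

For growing boxes, $|E|/|V|\to2$ and $L/|V|\to5$. Dividing Eq. (6) by $L$ gives Eq. (7). The function $v(r)$ is strictly increasing on $[0,1]$, with $v(1)=3$. Solving $v=\sqrt8$ gives Eq. (8).

We have $d\ln v/dr=4/[r(2-r)]$. By (R1), the left and right derivatives of $\mu_2$ with respect to $r$ are

$$
\frac{d\mu_2}{dr}=\frac{4}{5(2-r)\ln2}\Bigl(1-\frac{2h}{r}\Bigr),\tag{S7}
$$

with $h=h^0$ and $h=h^1$, respectively.

**Part (i).** By (R1) and (R2), $f$ is continuously differentiable for positive $v\ne v_c$. At $r=0$, Eq. (S7) extends continuously because $h\le v=O(r^2)$. At $v_c$, (R1) and (R3) give $h^1>h^0$. Since $dr/d\theta>0$ at $\theta_c$, the derivative in $\theta$ jumps downward there. The symmetry $\theta\mapsto\pi/4-\theta$ gives the second jump.

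**Part (ii).** By Eq. (S6) and (R1), $C(x,y)$ converges to $\phi_v^0(x\leftrightarrow y)$. For $v\le v_c$, this is at most $\phi^0_{v_c}(x\leftrightarrow y)$, which decays exponentially by (R3). For $v>v_c$ we have $\phi_v^0=\phi_v^1$. Uniqueness of the infinite cluster, positive association and monotonicity then give

$$
\phi^1_v(x\leftrightarrow y)\ge\phi^1_v(0\leftrightarrow\infty)^2\ge\phi^1_{v_c}(0\leftrightarrow\infty)^2>0 .
$$

**Part (iii).** For $v>v_c$, monotonicity, (R2) and (R3) give $h\ge h^1(v_c)>\frac12\ge\frac r2$. Thus Eq. (S7) is negative. ∎

#### C. Closed forms at the transition

Only this subsection uses Baxter's exact solution [12]. Put $\lambda=\ln(1+\sqrt2)$, so that $2\cosh\lambda=\sqrt8$. His critical free energy is

$$
f(v_c)=\tfrac12\ln8+\lambda+2\sum_{j\ge1}\frac{e^{-j\lambda}\tanh j\lambda}{j}\simeq2.738 .
$$

For an edge $(xy)$, $h=\frac v{1+v}\Pr(\sigma_x=\sigma_y)$. In these terms his latent heat reads

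$$
h^1(v_c)-h^0(v_c)=\tanh\frac\lambda2\,\prod_{j\ge1}\tanh^2j\lambda\simeq0.180 .
$$

Hence $h^0(v_c)\simeq0.410$ and $h^1(v_c)\simeq0.590$. Equations (7) and (S7), with $dr/d\theta=8\sqrt{r(1-r)}$, give the values quoted in the main text.

To locate the maximum, note that $\kappa(F)\ge|V|-|F|$. Thus $Z_B\ge8^{|V|}(1+v/8)^{|E|}$, and

$$
\mu_2\le-\tfrac25\log_2\bigl(1-r+\tfrac{11}{32}r^2\bigr)<0.52\qquad\text{for }r\le0.83 .
$$

Between $r=0.83$ and the transition, $h\le h^0(v_c)<r/2$, so $\mu_2$ increases. Beyond the transition it decreases by part (iii). The cusp, where $\mu_2\simeq0.593$, is therefore the global maximum.

### IV. Transition with equal couplings

*Proof of Theorem 3.* Throughout, $K$ denotes constants that depend only on $\alpha$, and $N$ is sufficiently large. Put

$$
\beta=16\alpha N\theta^2,\qquad W=Nn^2,\qquad u_0=\frac1{4\alpha}.
$$

Equation (11) is the range $\frac12\le\beta\le3\alpha$.

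**Step 1: a vector spin model.** Replace $z$ by $-z$ in the cells of one sublattice. This preserves $\Omega$, and $\nu$ in Eq. (S2) now counts the indices at which the two labels disagree. Let $\mathbf e_0,\mathbf e_1$ be the standard basis of $\mathbb R^2$, and define unit vectors

$$
S(\omega)=\mathbf e_a\otimes z/\sqrt{2\alpha}\in\mathbb R^{4\alpha}.
$$

They satisfy $S\cdot S'=\delta_{aa'}(1-\nu/\alpha)$.

The logarithm of Eq. (S2) is analytic in $\theta^2$ near zero. Up to $O(\theta^4)$, it equals $-4\alpha\theta^2$ in the first case and $-4\nu\theta^2$ in the second. Therefore

$$
\ln T=\frac\beta{4N}(S\cdot S'-1)+R_\beta(\omega,\omega').
$$

The remainder is symmetric in the two labels. It and its first two $\beta$-derivatives are bounded by $K/N^2$ for $0\le\beta\le4\alpha$.

From now on, $x$ and $y$ index cells. Let $u_x$ be the mean of $S$ over cell $x$, and put

$$
\mathcal E=\frac1{2n^2}\sum_{\langle xy\rangle}u_x\cdot u_y .
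$$

There are $2NW$ links, so Eq. (S4) becomes

$$
Q_\alpha=e^{-\beta W/2}\mathcal Z,\qquad \mathcal Z=\mathbb E\,e^{W(\beta\mathcal E/2+\mathcal R_\beta)}.\tag{S8}
$$

Here $\mathcal R_\beta$ and its first two derivatives are bounded by $K/N$.

This is a classical model with a bounded nearest-neighbor interaction between cells. Its pressure $p(\beta)=\lim_nW^{-1}\ln\mathcal Z$ therefore exists. Since $L=(1+2N)W$,

$$
\mu_\alpha=\frac{\beta/2-p(\beta)}{(\alpha-1)(1+2N)\ln2}.\tag{S9}
$$

Write $\mathbb P$ for the Gibbs measure of Eq. (S8). The second derivative of $W^{-1}\ln\mathcal Z$ is a nonnegative variance term plus the mean of $\partial_\beta^2\mathcal R_\beta$. Hence $p+K\beta^2$ is convex. It suffices to show that $p$ fails to be differentiable somewhere in $[\frac12,3\alpha]$, since its derivative must then jump upward.

**Step 2: mean-field estimates.** For a distribution $\rho$ on $\Omega$, let $u(\rho)$ be the mean of $S$. Let $I(\rho)$ be its relative entropy with respect to the uniform distribution. Define

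$$
\Phi_\beta(\rho)=\frac\beta2|u(\rho)|^2-I(\rho),\qquad\Phi^*_\beta=\max_\rho\Phi_\beta(\rho)\ge0 .
$$

We need three facts:

(a) $\Phi_\beta^*=0$ for $\beta\le1$.

(b) $\Phi^*_{3\alpha}>\alpha/10$.

(c) $\Phi_\beta(\rho)\le-0.3\,\alpha|u(\rho)|^2$ if $\beta\le3\alpha$ and $|u(\rho)|\le u_0$.

Pinsker's inequality gives $I\ge\frac12|u|^2$, which proves (a). A point mass has $\Phi_{3\alpha}=(\frac32-2\ln2)\alpha$, which proves (b).

For (c), the uniform law of $S$ is symmetric under $S\mapsto-S$. Its covariance is $1/(4\alpha)$ times the identity, because the $z^j$ are pairwise independent when $\alpha\ge2$. Using $(\xi\cdot S)^{2l}\le|\xi|^{2l-2}(\xi\cdot S)^2$ in the exponential series gives

$$
\ln\mathbb E\,e^{\xi\cdot S}\le\frac{\cosh|\xi|-1}{4\alpha}.
$$

Now apply $I\ge\xi\cdot u-\ln\mathbb E\,e^{\xi\cdot S}$ with $\xi=4\alpha u$. Since $\cosh t-1\le0.55\,t^2$ for $|t|\le1$, we obtain $I\ge1.8\,\alpha|u|^2$. This proves (c).

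Next we compare $p$ with $\Phi^*_\beta$. The Gibbs variational principle, with independent labels of law $\rho$, gives

$$
W^{-1}\ln\mathcal Z\ge\Phi_\beta^*-K/N .\tag{S10}
$$

Call the empirical distribution of labels in a cell its *type*. There are at most $(N+1)^{|\Omega|}$ types, and type $\rho$ has probability at most $e^{-NI(\rho)}$ under the uniform measure. Together with $\mathcal E\le n^{-2}\sum_x|u_x|^2$, this gives a matching upper bound. Thus

$$
|p(\beta)-\Phi^*_\beta|\le K\frac{\ln N}N .\tag{S11}
$$

**Step 3: bad plaquettes are rare.** Let $\frac12\le\beta\le3\alpha$. A plaquette consists of four cells around a unit square. Call it *bad* if some corner has $u_0/2\le|u_x|\le u_0$, or if some side has $|u_x-u_y|>u_0/4$. Every other plaquette is of one of two kinds:

- *Low:* all corners have $|u_x|<u_0/2$. Each side then has $u_x\cdot u_y\le u_0^2/4$.
- *High:* all corners have $|u_x|>u_0$. Each side then has $u_x\cdot u_y\ge31u_0^2/32$.

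A model with symmetric nearest-neighbor weights is reflection positive across lines of sites. For an event $A$ on one plaquette, let $\mathfrak z(A)^{n^2}$ be the probability that its reflected copies occur on all plaquettes. The chessboard estimate bounds the probability of its copies on any $\ell$ specified plaquettes by $\mathfrak z(A)^\ell$. Moreover, $\mathfrak z$ is subadditive over unions [17, Sec. 5].

Let $A$ fix the corner types $\rho_1,\dots,\rho_4$ in cyclic order, with means $u_1,\dots,u_4$. After reflection, each type occupies $n^2/4$ cells, and

$$
\mathcal E=\frac14\sum_iu_i\cdot u_{i+1}=\frac14\sum_i|u_i|^2-\frac18\sum_i|u_i-u_{i+1}|^2 .
$$

The type bound and Eq. (S10) give

$$
\mathfrak z(A)\le\exp\Bigl\{K-N\Bigl[\frac14\sum_i\bigl(\Phi^*_\beta-\Phi_\beta(\rho_i)\bigr)+\frac\beta{16}\sum_i|u_i-u_{i+1}|^2\Bigr]\Bigr\}.
$$

Every term in the square bracket is nonnegative. For a bad plaquette, fact (c) or the last sum makes the bracket at least $u_0^2/512$. Summing over types,

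$$
\zeta:=\mathfrak z(\text{bad})\le(N+1)^{4|\Omega|}\,e^{K-Nu_0^2/512}.\tag{S12}
$$

This tends to zero as $N\to\infty$, uniformly in $n$ and $\beta$.

**Step 4: a forbidden interval of energies.** Arrange the plaquettes in an $n\times n$ square, ignoring periodic adjacency. A low and a high plaquette cannot share a corner. If $t$ is low and $t'$ is high, the bad plaquettes therefore separate them.

A minimal separating set is connected when diagonal adjacency is allowed [18]. If it has $\ell$ elements, it lies within maximum-norm distance $\ell$ of $t$ or $t'$. This is immediate for $\ell\ge n$. For $\ell<n$, the complement of its bounding rectangle is connected, so the rectangle contains $t$ or $t'$.

At most $64^\ell$ connected sets of size $\ell$ contain a given plaquette. The chessboard estimate thus gives

$$
\mathbb P(t\text{ low},\ t'\text{ high})\le\zeta':=\sum_{\ell\ge1}2(2\ell+1)^2(64\zeta)^\ell .
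$$

Let $f_{\rm l}$, $f_{\rm h}$ and $f_{\rm b}$ be the fractions of low, high and bad plaquettes. The mean of $f_{\rm b}$ is at most $\zeta$, and that of $f_{\rm l}f_{\rm h}$ is at most $\zeta'$. Also,

$$
1-\max(f_{\rm l},f_{\rm h})\le f_{\rm b}+\sqrt{f_{\rm l}f_{\rm h}} .
$$

Put $\delta=u_0^2/40$. The quantity $\mathcal E$ is the average of $u_x\cdot u_y$ over the sides of all plaquettes, and $|u_x\cdot u_y|\le1$. If $f_{\rm l}\ge1-\delta$, then $\mathcal E\le u_0^2/4+\delta<0.3u_0^2$. If $f_{\rm h}\ge1-\delta$, then $\mathcal E\ge31u_0^2/32-2\delta>0.9u_0^2$. By Markov's inequality, for large $N$,

$$
\mathbb P\bigl(0.3u_0^2\le\mathcal E\le0.9u_0^2\bigr)\le\frac{\zeta+\sqrt{\zeta'}}{\delta}\le\frac12 ,\tag{S13}
$$

uniformly in $n$ and $\beta$.

**Step 5: the derivative must jump.** Suppose $p$ is differentiable at $\beta\in[\frac12,3\alpha]$. Put $Y=\mathcal E/2+\partial_\beta\mathcal R_\beta$. Taylor expansion of $\mathcal R_\beta$ gives, for small $t$ and uniformly in $n$,

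$$
W^{-1}\ln\bigl\langle e^{tWY}\bigr\rangle_{\mathbb P}=W^{-1}\ln\frac{\mathcal Z(\beta+t)}{\mathcal Z(\beta)}+O(t^2).
$$

As $n\to\infty$, the right side becomes $tp'(\beta)+o(t)$. Chernoff bounds with small positive and negative $t$ show that $Y\to p'(\beta)$ in probability.

If $p'(\beta)=u_0^2/4$, then $\mathcal E$ lies within $K/N+o(1)$ of $u_0^2/2$ with probability tending to one. For large $N$ this contradicts Eq. (S13). So $p'$ never takes the value $u_0^2/4$ on $[\frac12,3\alpha]$.

Now assume that $p$ is differentiable on this whole interval. By Eq. (S11), fact (a) and the mean value theorem, some point of $(\frac12,1)$ has $p'=O(N^{-1}\ln N)<u_0^2/4$. By facts (a) and (b), some point of $(1,3\alpha)$ has

$$
p'\ge\frac1{30}-O(N^{-1}\ln N)>\frac1{256}\ge\frac{u_0^2}{4} .
$$

A derivative takes all intermediate values by Darboux's theorem, so we have a contradiction. Step 1 now completes the proof. ∎

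### V. Frustration and hardness

*Proof of Theorem 4.* Put

$$
T_*=\tfrac12\bigl(1+c^{2\alpha}+s^{2\alpha}\bigr)=2^{(1-\alpha)m_\alpha(2\theta)}\le1 .
$$

**Step 1: rounding labels to a cut.** Fix the backbone labels. Choose a uniform index $j$ and two independent uniform signs $\varsigma_0,\varsigma_1$. Assign the sign $\varsigma_{a_x}z_x^j$ to vertex $x$.

An edge $e=(xy)$ is left uncut with probability $p_e=\nu/(2\alpha)$ if $a_x=a_y$, and with probability $p_e=\frac12$ otherwise. Every cut leaves at least $\operatorname{fr}(B)$ edges uncut, so $\sum_ep_e\ge\operatorname{fr}(B)$.

**Step 2: each edge has $T_+\le T_*^{p_e}$.** Suppose $a_x=a_y$. Equality holds for $\nu=0$ and $\nu=2\alpha$. For the other values, concavity of $t\mapsto t^{p_e}$ gives

$$
T_+=\frac{1+(c^{2\alpha})^{p_e}}2\le\Bigl(\frac{1+c^{2\alpha}}2\Bigr)^{p_e}\le T_*^{p_e}.
$$

Suppose $a_x\ne a_y$. Then

$$
T_+^2=\Bigl(\frac{1+c}2\Bigr)^{2\alpha}+\Bigl(\frac{1-c}2\Bigr)^{2\alpha}+2\Bigl(\frac s2\Bigr)^{2\alpha}\le T_* .
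$$

Here Clarkson's inequality bounds the first two terms by $\frac12(1+c^{2\alpha})$, and the last term is at most $\frac12s^{2\alpha}$.

**Step 3: two-sided bounds.** Steps 1 and 2 give $\prod_eT_+\le T_*^{\operatorname{fr}(B)}$ for every labeling. Equality is attained by setting all $a_x=0$ and repeating an optimal cut in all $2\alpha$ replicas. That labeling has probability $4^{-\alpha|V|}$. By Eq. (S4),

$$
4^{-\alpha|V|}\,T_*^{k\operatorname{fr}(B)}\le Q_\alpha\le T_*^{k\operatorname{fr}(B)} .
$$

Taking logarithms proves Eq. (12).

**Step 4: hardness.** There is a $\gamma>0$ such that estimating the maximum cut of a graph of maximum degree three within $\gamma|E|$ is NP-hard [19]. The same holds for $\operatorname{fr}(B)$, which is $|E|$ minus the maximum cut. We may remove isolated vertices, so that $|V|\le2|E|$.

For $\theta\notin\frac\pi8\mathbb Z$, the constant $m=m_\alpha(2\theta)$ is positive. Choose an integer $k\ge\max\{2,16/(\gamma m)\}$ and put $\varepsilon=\gamma m/4$. The graph $B^{(k)}$ has maximum degree at most $3k$, and $L\le(k+2)|E|$. By Eq. (12), an estimate of $M_\alpha$ within $\varepsilon L$ determines $\operatorname{fr}(B)$ within

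$$
\frac{\varepsilon(k+2)+8}{km}\,|E|\le\gamma|E| .
$$

This proves NP-hardness with $D=3k$. ∎
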